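\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\klo}{\underline{\kappa}}
\newcommand{\kup}{\overline{\kappa}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The possible numerical dimensions]
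{The possible numerical dimensions of a pseudoeffective divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a Calabi--Yau threefold on which, for each real $\kappa\in[1,2]$, some
pseudoeffective $\RR$-divisor $D$ has $h^0(\floor{mD}+A)$ comparable to $m^\kappa$.
We then determine, in every dimension $n$, all the pairs formed by the lower and the upper
numerical dimension of an $\RR$-divisor. Apart from $(0,0)$ and $(n,n)$, they fill the
triangle $1\le\alpha\le\beta\le n-1$. The proofs read the growth of the volume from the
degrees of a long product of birational automorphisms and of its inverse. They require no
description of the pseudoeffective cone.
\end{abstract}

\maketitle

\section{Introduction}

The numerical dimension of a pseudoeffective divisor was defined by Nakayama~\cite{Nak} as a
substitute for the Iitaka dimension that depends only on the numerical class. It has become a
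basic invariant in the minimal model program, where it enters the formulation of abundance.

Let $X$ be a smooth complex projective variety of dimension $n$, let $D$ be a pseudoeffective
$\RR$-divisor and let $A$ be a sufficiently ample divisor. We study the \emph{lower} and
\emph{upper numerical dimensions}
$$
\klo(D)=\liminf_{m\to\infty}\frac{\log h^0(X,\floor{mD}+A)}{\log m},\qquad
\kup(D)=\limsup_{m\to\infty}\frac{\log h^0(X,\floor{mD}+A)}{\log m},
$$
denoted by $\kappa_\sigma^{\RR,-}$ and $\kappa_\sigma^{\RR}$ in~\cite{FLT}. We write
$f\asymp g$ when $f/g$ stays between two positive constants.

If $D$ is nef, both numbers are equal to the same integer, and this was long expected in
general. Lesieutre~\cite{Les} found a divisor on a Calabi--Yau threefold with
$\klo=\kup=3/2$. Hoff--Stenger~\cite{HS} and Jiang--Wang~\cite{JW} obtained the value $n/2$ on
Calabi--Yau varieties of Picard number two with infinitely many birational automorphisms.
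Filip--Lesieutre--Tosatti~\cite{FLT} then showed that the two dimensions can differ: on Wehler
$n$-folds they realized every pair $(n/2,\beta)$ with $n/2\le\beta\le n-1$. In all these
examples $\klo$ belongs to $\frac12\ZZ$, and by~\cite{FLT} this holds for every pseudoeffective
divisor on a general Wehler manifold. Which values can occur was left open. The possibility of
irrational values is raised in~\cite{Les} and~\cite[Section~5]{Yan}; see also~\cite{HSY}.
We give a complete answer, beginning with threefolds.

\begin{Theorem}\label{thm:main}
There is a smooth projective Calabi--Yau threefold $X$ with the following property. For every
real $\kappa\in[1,2]$ there is a pseudoeffective $\RR$-divisor $D$ on $X$ such that, for every
sufficiently ample $A$,
$$
h^0(X,\floor{mD}+A)\asymp m^\kappa .
$$
\end{Theorem}

The same threefold carries many other types of growth.

\begin{Theorem}\label{thm:growth}
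Let $\varepsilon\ge0$ and let $f\colon[1,\infty)\to(0,\infty)$ satisfy
$$
(m'/m)^{1+\varepsilon}\le f(m')/f(m)\le (m'/m)^{2-\varepsilon}
\qquad\text{for } 1\le m\le m'.
$$
Then there is a pseudoeffective $\RR$-divisor $D$ on $X$ such that
$h^0(X,\floor{mD}+A)=f(m)\,m^{o(1)}$ for every sufficiently ample $A$.
If $\varepsilon>0$, one can require $h^0(X,\floor{mD}+A)\asymp f(m)$.
\end{Theorem}

\subsection*{Joint values}
Two restrictions on numerical dimensions are known: they avoid the intervals $(0,1)$ and
$(n-1,n)$ (see Corollary~\ref{c:gaps}). We prove that there is no other, even if one
prescribes $\klo$ and $\kup$ simultaneously.

\begin{Theorem}\label{thm:triangle}
Let $n\ge2$. As $D$ ranges over the pseudoeffective $\RR$-divisors on smooth complex projective
$n$-folds, the set of pairs $(\klo(D),\kup(D))$ is
$$
\{(0,0)\}\ \cup\ \{(\alpha,\beta)\in\RR^2;\ 1\le\alpha\le\beta\le n-1\}\ \cup\ \{(n,n)\}.
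$$
Moreover, for every $\kappa\in[1,n-1]$, one of these divisors satisfies
$h^0(\floor{mD}+A)\asymp m^\kappa$.
\end{Theorem}

\begin{Remark}
As in~\cite{Les,FLT}, the divisors have real coefficients. We make no claim about the values
taken on integral divisors.
\end{Remark}

\subsection*{Growth in convex cones}
The number of sections of $\floor{mD}+A$ is comparable to the volume of $mD+A$, and on a
Calabi--Yau variety the volume is invariant under birational automorphisms. We exploit this
through a statement that involves no algebraic geometry.

Let $\cC$ be a closed convex cone in a finite-dimensional real vector space $V$, with non-empty
interior and containing no line. We write $x\le y$ if $y-x\in\cC$, and we call \emph{big} the
interior points of $\cC$. Let $\vol\colon\cC\to[0,\infty)$ be non-decreasing, homogeneous of
degree $n$ and positive on big vectors. Let $G$ be the group of linear automorphisms of $V$
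preserving $\cC$ and $\vol$. Fix a big vector $A$ and a linear form $x\mapsto|x|$, positive on
$\cC\setminus\{0\}$, with $|A|=1$. For $x\in\cC$ and $g\in G$ put
$$
v_x(m)=\vol(mx+A),\qquad \deg g=|gA|.
$$
We write $[x]=x/|x|$. The group $G$ acts on the compact set $\Sigma=\{x\in\cC;\ |x|=1\}$ by
$g\cdot x=[gx]$.

Two subsets of $\cC$ are \emph{transverse} if $x+y$ is big for all $x$ in the first and $y$ in
the second. A \emph{transverse pair} consists of two transverse compact subsets $K_0,K_1$ of
$\Sigma$, both containing $A$. Their indices are read modulo $2$. An element $g\in G$ has
\emph{type $j$} if both $g$ and $g^{-1}$ map $K_{j+1}$ into $K_j$.

\begin{Theorem}\label{thm:cone}
For every transverse pair there is $c>0$ with the following property. Let $g_1,g_2,\dots$ be a
finite or infinite sequence in $G$ such that $g_j$ has type $j$ and $\deg g_j^{\pm1}\ge e^{2c}$.
Put $w_j=g_1\cdots g_j$, $a_j=\log\deg w_j$ and $b_j=\log\deg w_j^{-1}$, with $w_0=1$. Then
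\begin{equation}\label{e:additive}
a_j-a_{j-1}-\log\deg g_j\in[-c,c],\qquad b_j-b_{j-1}-\log\deg g_j^{-1}\in[-c,c].
\end{equation}
If the sequence is infinite, there is $D\in\Sigma$ such that
$v_D(e^{a_j+b_j})\asymp e^{nb_j}$.
\end{Theorem}

Thus the exponent of $v_D$ at the scale $e^{a_j+b_j}$ is about $nb_j/(a_j+b_j)$. When the $g_j$
preserve a non-degenerate quadratic form, as in~\cite{Les,FLT}, the difference $a_j-b_j$ is
bounded and one finds $n/2$. To leave this value we use the fibre square of a rational elliptic
surface with a section $\sigma$ of infinite order. On this threefold the unipotent map
$$
(P,Q)\longmapsto(P+NQ,\ Q+N\sigma)
$$
has degree of order $N^2$, whereas its inverse has degree of order $N^4$. The two maps produce
the extreme exponents $2$ and $1$.

\begin{Remark}
For the powers of a single map, the formula for the exponent is due to Lesieutre~\cite{Les}.
Estimates such as~\eqref{e:additive} are classical for Schottky semigroups~\cite{Ben}. The
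technique of approaching extreme exponents with large unipotent elements, and of reaching the
intermediate ones by concatenation inside invariant cones, is used by
Crovisier--Hubert--Lanneau--Pardo~\cite[Sections~2 and~6]{CHLP} for Lyapunov exponents of
representations of Fuchsian groups. The use of long parabolic excursions to make the volume
oscillate comes from~\cite{FLT}.
\end{Remark}

\subsection*{Structure of the paper}
Section~\ref{s:cones} proves Theorem~\ref{thm:cone} and describes the volume along a parabolic
excursion.

Section~\ref{s:volume} recalls facts on volumes and reduces our theorems to statements on
$v_D$. It relies on a comparison proved in Appendix~\ref{s:appendix}.

Section~\ref{s:parabolic} produces parabolic elements from elliptic fibrations.

Section~\ref{s:endpoints} constructs the threefold and proves Theorems~\ref{thm:main}
and~\ref{thm:growth}.

Section~\ref{s:joint} constructs examples of higher dimension and proves
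Theorem~\ref{thm:triangle}.

\section{Growth in convex cones}\label{s:cones}

We keep the setting of Theorem~\ref{thm:cone}. For vectors $x,y\in\cC$ depending on parameters,
$x\asymp y$ means that $C^{-1}y\le x\le Cy$ for a constant $C$. This implies $|x|\asymp|y|$ and
$\vol(x)\asymp\vol(y)$. It also implies $gx\asymp gy$, uniformly in $g\in G$. Any two fixed big
vectors are comparable, so changing $A$ changes $v_x$ by a bounded factor only.

\subsection{Proof of Theorem~\ref{thm:cone}}
By compactness there is $\delta\in(0,1)$ such that
\begin{equation}\label{e:delta}
x\le\delta^{-1}A\quad\text{for }x\in\Sigma,\qquad
x+y\ge\delta A\quad\text{for }x\in K_0,\ y\in K_1 .
\end{equation}
We set $c=\log(2/\delta)$.

\begin{Lemma}\label{l:distortion}
Let $g\in G$ and $x\in K_i$. If $g^{-1}\cdot A\in K_{i+1}$ and $\deg g\,\deg g^{-1}\ge e^c$,
then $e^{-c}\deg g\le|gx|\le e^c\deg g$.
\end{Lemma}

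\begin{proof}
The upper bound follows from $x\le\delta^{-1}A$. Let $y=g^{-1}\cdot A$, so that
$|gy|=1/\deg g^{-1}$. Applying $g$ to $x+y\ge\delta A$ gives
$|gx|\ge\delta\deg g-1/\deg g^{-1}\ge\frac\delta2\deg g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Put $y_j=w_j^{-1}\cdot A$. Since $y_j=g_j^{-1}\cdot y_{j-1}$, we have $y_j\in K_j$ for all
$j\ge0$. We also have $g_j\cdot A\in K_j$.

For $j=1$ both expressions in~\eqref{e:additive} vanish. Let $j\ge2$ and
assume~\eqref{e:additive} for smaller indices, so that $a_{j-1},b_{j-1}\ge c$. The first
estimate is Lemma~\ref{l:distortion} for $g=w_{j-1}$ and $x=g_j\cdot A$. The second is the same
lemma for $g=g_j^{-1}$ and $x=y_{j-1}$.

Suppose that the sequence is infinite. The compact sets $w_j\cdot K_{j+1}$ decrease with $j$.
Let $D$ be a point of their intersection and put $x_j=w_j^{-1}\cdot D\in K_{j+1}$.
Lemma~\ref{l:distortion} gives $|w_j^{-1}D|=|w_jx_j|^{-1}\asymp e^{-a_j}$. Write
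$m_j=e^{a_j+b_j}$. By invariance of the volume we have, uniformly in $j$ and $s>0$,
\begin{equation}\label{e:renormalize}
v_D(sm_j)=\vol\big(sm_j\,w_j^{-1}D+w_j^{-1}A\big)\asymp e^{nb_j}\vol(sx_j+y_j).
\end{equation}
Since $x_j+y_j\asymp A$ by~\eqref{e:delta}, the case $s=1$ concludes the proof.
\end{proof}

\subsection{Parabolic excursions}
We say that $u\in G$ is \emph{parabolic with centre} $F\in\cC\setminus\{0\}$ if:
\begin{itemize}
\item[(P1)] there are a big vector $H$ and $H'\in V$ such that $u^NH=H+NH'+N^2F$ for all
$N\in\ZZ$;
\item[(P2)] there is a linear form $\ell$ such that $N^{-2}u^Nx\to\ell(x)F$ as $N\to\pm\infty$,
for all $x\in V$.
\end{itemize}

\begin{Lemma}\label{l:parabolic}
Let $u$ be parabolic with centre $F$. Then $uF=F$ and $\deg u^N\asymp N^2$ for $N\neq0$. If a
compact set $K\subset\Sigma$ is transverse to $F$, then $u^N\cdot x\to[F]$ as $N\to\pm\infty$,
uniformly for $x\in K$. Finally, $u^NA+A\asymp N^2F+A$ for even $N$.
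\end{Lemma}

\begin{proof}
Since $F=\lim N^{-2}u^NH$, we have $uF=F$, hence $\ell(F)=0$. The form $\ell$ is non-negative
on $\cC$ and $\ell(H)=1$, so it is positive on big vectors. Thus $\ell(A)>0$, and
$\ell(x)=\ell(x+F)>0$ for $x\in K$. The claims on $\deg u^N$ and on $K$ now follow from (P2).
The last claim follows from $H\asymp A$ and from the identities
\[
u^NH+u^{-N}H=2H+2N^2F,\qquad u^NH+H=2u^{N/2}H+\tfrac12N^2F.\qedhere
\]
\end{proof}

When $g_j$ is a power of a parabolic element, we can follow $v_D$ between $m_{j-1}$ and $m_j$.

\begin{Proposition}\label{p:profile}
Let $u$ be parabolic with centre $F$, and assume that $v_F(s)\asymp s^\nu$ for $s\ge1$. Let $D$
be the point constructed in the proof of Theorem~\ref{thm:cone}. If $[F]\in K_j$ and $g_j=u^N$
with $N$ even, then for $1\le s\le N^2$
$$
v_D(sm_{j-1})\asymp s^{\nu}e^{nb_{j-1}},\qquad v_D(m_j/s)\asymp s^{\nu-n}e^{nb_j},
$$
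with constants independent of $j$, $N$ and $s$.
\end{Proposition}

\begin{proof}
Let $x,y\in K_{j+1}$ and $z=u^{\pm N}\cdot x\in K_j$. We first show that $sz+y\asymp sF+A$. We
have $|u^{\pm N}x|\asymp N^2$ by Lemmas~\ref{l:distortion} and~\ref{l:parabolic}, and
$x+F\asymp A$ by transversality. Hence
$$
N^2z+A\asymp u^{\pm N}(x+F)+A\asymp u^{\pm N}A+A\asymp N^2F+A .
$$
Multiplying by $s/N^2\le1$ and adding $A$, we get $sz+A\asymp sF+A$. Since $z+y\asymp A$ and
$s\ge1$, we also have $sz+y\asymp sz+A$. Therefore $\vol(sz+y)\asymp s^\nu$.

We apply this to $z=x_{j-1}=u^N\cdot x_j$ and $y=y_{j-1}$, then to
$z=y_j=u^{-N}\cdot y_{j-1}$ and $y=x_j$. The two estimates follow from~\eqref{e:renormalize}.
\end{proof}

\section{Numerical dimensions and volumes}\label{s:volume}

This section places divisors in the setting of Section~\ref{s:cones}. Our general references
are~\cite{Laz,KM}.

\subsection{The volume function}
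Let $X$ be a normal $\QQ$-factorial projective variety of dimension $n$. We take
$V=N^1(X)_\RR$, we let $\cC$ be the pseudoeffective cone, and we let $\vol$ be the usual volume.
The assumptions of Theorem~\ref{thm:cone} hold. The volume is moreover locally Lipschitz, zero
on $\partial\cC$, and invariant under pull-back by birational
morphisms~\cite[Section~2.2.C]{Laz}. On nef classes it is the top self-intersection. So if $F$
is nef, then $v_F(m)\asymp m^{\nu(F)}$ for $m\ge1$, where $\nu(F)$ is the largest integer such
that $F^{\nu(F)}\not\equiv0$.

We call $X$ a \emph{minimal Calabi--Yau variety} if in addition it has terminal singularities
and $K_X\sim0$. Every birational self-map of such a variety is an isomorphism in codimension
one~\cite[Corollary~3.54]{KM}. It acts on $V$ by pull-back and preserves the dimensions of
spaces of sections, so it defines an element of $G$.

All our transversality statements will come from the following standard fact.

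\begin{Lemma}\label{l:big}
Let $\pi\colon X\to B$ be a surjective morphism of projective varieties and let $L$ be the
pull-back of an ample class. If $x\in V$ is ample on some fibre of $\pi$, then $x+CL$ is big
for large $C$. If moreover $x\in\cC$, then $x+L$ is big.
\end{Lemma}

\begin{proof}
For small $\varepsilon>0$, the class $x-\varepsilon A$ is a positive combination of Cartier
divisors that are ample on this fibre, hence on the generic fibre. Each of them has a multiple
$M$ with $\pi_*\cO_X(M)\ne0$, and then $M+CL\in\cC$ for large $C$. So $x+CL\ge\varepsilon A$
for large $C$. If $x\in\cC$ and $C\ge1$, then $C(x+L)\ge x+CL$.
\end{proof}

\subsection{From volumes to sections}
The next comparison is proved in Appendix~\ref{s:appendix}.

\begin{Proposition}\label{p:comparison}
Let $D$ be a pseudoeffective $\RR$-divisor on a smooth projective variety. There is an ample
divisor $A_0$ such that $h^0(\floor{mD}+A)\asymp v_D(m)$ for every divisor $A$ with $A-A_0$
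ample.
\end{Proposition}

This is the meaning of ``sufficiently ample'' in our statements. In particular $\klo(D)$ and
$\kup(D)$ are the lower and upper limits of $\log v_D(m)/\log m$. We take this as their
definition for a class on a singular variety.

\begin{Corollary}\label{c:gaps}
On a smooth projective $n$-fold, the pair $(\klo(D),\kup(D))$ is $(0,0)$ or $(n,n)$, or
satisfies $1\le\klo(D)\le\kup(D)\le n-1$.
\end{Corollary}

\begin{proof}
If $D$ is big, then $v_D(m)\asymp m^n$. Otherwise $\vol(D)=0$, and the Lipschitz property gives
$v_D(m)=m^n\vol(D+A/m)=O(m^{n-1})$. By~\cite[V.1.11 and V.1.12]{Nak}, the function
$h^0(\floor{mD}+A)$ is either bounded or, for large $m$, bounded below by a positive multiple
of~$m$.
\end{proof}

\begin{Corollary}\label{c:product}
Let $x$ be a pseudoeffective class on a normal $\QQ$-factorial projective variety $X$ of
dimension $d$, and let $i$ be an integer with $0\le i\le n-d$. Then some pseudoeffective
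$\RR$-divisor $D$ on a smooth projective $n$-fold satisfies
$h^0(\floor{mD}+A)\asymp m^i\,v_x(m)$.
\end{Corollary}

\begin{proof}
Let $X'\to X$ be a resolution. On $X'\times(\PP^1)^{n-d}$, let $D$ represent the sum of the
pull-backs of $x$ and of the class of a point in each of the first $i$ factors $\PP^1$. By the
K\"unneth formula, the volume of an exterior sum is a fixed multiple of the product of the
volumes. Hence $v_D(m)\asymp m^iv_x(m)$.
\end{proof}

\section{Parabolic elements}\label{s:parabolic}

In this section $X$ is a minimal Calabi--Yau variety of dimension $n$. We compute the action of
fibrewise translations on $V$ by means of canonical heights.

\subsection{Heights with values in $V$}
Let $E$ be an elliptic curve over $\CC(X)$ and let $\xi$ be the first coordinate of a
Weierstrass equation. For $R\in E(\CC(X))$, let $h(R)\in\cC$ be the class of the polar divisor
of the rational function $\xi(R)$, with $h(0)=0$.

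\begin{Lemma}\label{l:height}
The limit $\hh(R)=\lim_{r\to\infty}r^{-2}h(rR)\in\cC$ exists and is a quadratic form in $R$ with
values in $V$. If a birational self-map $f$ of $X$ fixes the coefficients of the equation, then
$f^*\hh(R)=\hh(f^*R)$.
\end{Lemma}

\begin{proof}
For a very ample class $H$, the number $h(R)\cdot H^{n-1}$ is the Weil height of $\xi(R)$ over
the function field of the polarized variety $(X,H)$. By the theorem of N\'eron and Tate,
$r^{-2}h(rR)\cdot H^{n-1}$ converges to a quadratic form in $R$; see~\cite[Chapters~3
and~5]{Lan}. It remains to see that the linear forms $x\mapsto x\cdot H^{n-1}$ span $V^*$. If
they all vanish at $x$, then $x\cdot y^{n-1}=0$ for all $y\in V$. Differentiating gives
$x^2\cdot H^{n-2}=0$, so $x=0$ by the Hodge index theorem. The last assertion already holds for
$h$, because $f$ is an isomorphism in codimension one.
\end{proof}

We will use the following fact~\cite[Chapter~6, Theorem~5.4]{Lan}: on an elliptic curve over a
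function field whose $j$-invariant is transcendental over the field of constants, every point of
infinite order has positive canonical height.

\begin{Proposition}\label{p:translation}
Let $\pi\colon X\to B$ be a morphism onto a projective variety whose generic fibre is an
elliptic curve $E$ over $\CC(B)$. Let $\sigma\in E(\CC(B))$ satisfy $\hh(\sigma)\ne0$. Then the
pull-back $u\in G$ by the translation by $\sigma$ is parabolic with centre $\hh(\sigma)$.
\end{Proposition}

\begin{proof}
Let $P\in E(\CC(X))$ be the generic point of $E$ and let $L$ be the pull-back of an ample class
of $B$, so that $uL=L$. Let $\ell(x)$ be half the degree of $x$ on a general fibre. Then
$\ell(h(rP))=r^2$, so $\ell(\hh(P))=1$. By Lemma~\ref{l:big}, $H=\hh(P)+CL$ is big for some $C$.
Property (P1) follows from $u^NH=\hh(P+N\sigma)+CL$ and Lemma~\ref{l:height}.

Since $\ell(H)=1$, it suffices to check (P2) for $x\in\ker\ell$. Given $\varepsilon>0$,
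Lemma~\ref{l:big} provides $C_\varepsilon$ with $\pm x\le\varepsilon H+C_\varepsilon L$. Hence
$\pm u^Nx\le\varepsilon u^NH+C_\varepsilon L$. So $N^{-2}u^Nx$ is bounded, and each of its limit
points $z$ satisfies $\pm z\le\varepsilon\hh(\sigma)$ for all $\varepsilon>0$. Thus $z=0$.
\end{proof}

\subsection{A family of elliptic surfaces}
All our varieties are built from the function
$$
\varphi(x)=\frac{(x-1)(x-4)}{(x+1)(x+4)} .
$$
It satisfies $\varphi(-x)=1/\varphi(x)$. Its critical points are $\pm2$ and its critical values
are $-1/9$ and $-9$. Let $\psi$ be a rational function of degree two whose critical values
$c_1\ne c_2$ lie in $\CC^*$. The pencil of curves $\varphi(x)\psi(z)=t$, of bidegree $(2,2)$ on
$\PP^1\times\PP^1$, has eight transverse base points. At each of them one factor has a zero and
the other a pole. Blowing them up, we get a relatively minimal rational elliptic surface
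$t\colon S_\psi\to\PP^1$. The eight exceptional curves are sections, and we take one of them as
the origin.

\begin{Lemma}\label{l:surface}
The singular fibres of $S_\psi$ are nodal and lie over $0$, $\infty$ and the points
$-9^{\pm1}c_i$. One of the eight exceptional sections has infinite order.
\end{Lemma}

\begin{proof}
The fibres over $0$ and $\infty$ are cycles of four lines. The other critical points of $t$ are
the four pairs formed by a critical point of $\varphi$ and one of $\psi$. They are
non-degenerate, with values $-9c_1$, $-c_1/9$, $-9c_2$, $-c_2/9$. At least three of these values
are distinct, so there is at most one more reducible fibre, and it has two components. As
$S_\psi$ has Picard number $10$, the Shioda--Tate formula~\cite{Shi} shows that the group of
sections has rank at least $10-2-3-3-1=1$.

This group is the quotient of the N\'eron--Severi group by the origin and the components of the
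fibres. The N\'eron--Severi group is generated by the exceptional curves and the components of
the fibre over $0$. So the exceptional sections generate the group of sections.
\end{proof}

From now on $S=S_\varphi$, and $\sigma$ is a section of $S$ of infinite order. The
$j$-invariant of $S$ has poles, so $\sigma$ has positive canonical height over $\CC(t)$. If
$t\colon X\to\PP^1$ is a surjective morphism and $E$ is the generic fibre of $S$, extended to
$\CC(X)$, it follows that
\begin{equation}\label{e:sigma}
\hh(\sigma)\text{ is a positive multiple of } t^*\cO_{\PP^1}(1).
\end{equation}

\section{Endpoints and intermediate values}\label{s:endpoints}

We now prove Theorems~\ref{thm:main} and~\ref{thm:growth}. We first construct elements of $G$
that correspond to the endpoints of $[1,2]$, and then we concatenate them.

\subsection{The threefold}
The fibre product $S\times_{\PP^1}S$ has trivial canonical class, and its singularities are
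ordinary double points. Each of them lies on the diagonal or on a product of two components of a
reducible fibre. Blowing up these smooth surfaces in turn gives a projective small resolution
$X$. This is one of the Calabi--Yau threefolds of Schoen~\cite{Sch}.

Let $t\colon X\to\PP^1$ be the projection, with general fibre $E_t\times E_t$, and let $E$ be
the generic fibre of $S$. The two projections $X\to S$ define points $P,Q\in E(\CC(X))$. We put
$F=\hh(\sigma)$.

The threefold $X$ is birational to the hypersurface
$$
\varphi(x_1)\varphi(x_2)=\varphi(x_3)\varphi(x_4)
$$
of $(\PP^1)^4$, with $P=(x_1,x_2)$, $Q=(x_3,x_4)$ and $t=\varphi(x_1)\varphi(x_2)$. Since
$\varphi(-x)=1/\varphi(x)$, the formula
$$
\gamma(x_1,x_2,x_3,x_4)=(x_1,-x_3,-x_2,x_4)
$$
defines a birational involution of $X$. It does not preserve the fibration. (Symmetries that
exchange several fibre product structures also occur for the threefolds of~\cite{HV}.) We put
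$F'=\gamma^*F$.

\begin{Lemma}\label{l:transverse}
The classes $F+F'$ and $H=\hh(P)+\hh(Q)+F$ are big. There is a parabolic element $u\in G$ with
centre $F'$.
\end{Lemma}

\begin{proof}
By~\eqref{e:sigma}, $F'$ is a positive multiple of the class of the polar divisor of
$t\circ\gamma=\varphi(x_1)/\varphi(x_3)$. On a general fibre $E_t\times E_t$, this is the
quotient of a non-constant function on the first factor by a non-constant function on the
second. Its polar divisor is therefore ample, and $F+F'$ is big by Lemma~\ref{l:big}.

On a very general fibre, $h(rP)+h(rQ)$ restricts for every $r$ to $2r^2$ times the ample class
$\{0\}\times E_t+E_t\times\{0\}$. So $\hh(P)+\hh(Q)$ is ample on this fibre, and $H$ is big by
the same lemma.

By Proposition~\ref{p:translation}, applied to the second projection $X\to S$, the map
$(P,Q)\mapsto(P+\sigma,Q)$ defines a parabolic element with centre $F$. We let $u$ be its
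conjugate by $\gamma^*$.
\end{proof}

\subsection{The two extreme elements}
For $N\ge1$, let $\eta_N\in G$ be the pull-back by the birational map
$(P,Q)\mapsto(P+NQ,\,Q+N\sigma)$. The inverse map is
$(P,Q)\mapsto(P-NQ+N^2\sigma,\,Q-N\sigma)$. Both preserve $t$, so $\eta_NF=F$.

\begin{Proposition}\label{p:extreme}
We have $\deg\eta_N\asymp N^2$ and $\deg\eta_N^{-1}\asymp N^4$. There is a transverse pair
$(K_0,K_1)$ such that, for all large $N$, the element $\eta_N$ has type $1$ and $u^N$ has
type~$0$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{l:height},
\begin{align*}
\eta_NH&=\hh(P+NQ)+\hh(Q+N\sigma)+F=N^2\big(\hh(Q)+F\big)+O(N),\\
\eta_N^{-1}H&=\hh(P-NQ+N^2\sigma)+\hh(Q-N\sigma)+F=N^4F+O(N^3).
\end{align*}
Since $H\asymp A$, this gives the degrees.

By Lemma~\ref{l:transverse}, $[F']$ has a compact neighbourhood $U$ in $\Sigma$ that is
transverse to $F$. Then $x+F\asymp H$ for $x\in U\cup\{A\}$, and therefore
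$$
\eta_N^{\pm1}x+F\asymp\eta_N^{\pm1}H
$$
uniformly in $x$ and $N$. In particular $|\eta_N^{\pm1}x|\asymp|\eta_N^{\pm1}H|$ for large $N$.
Let $Z\subset\Sigma$ be the compact set of all limits of points $\eta_N^{\pm1}\cdot x$, where
$N\to\infty$ and $x$ varies in $U\cup\{A\}$. Normalizing and passing to the limit, we find that
every $z\in Z$ satisfies $z\asymp\hh(Q)+F$ or $z\asymp F$. In both cases $z$ dominates a
positive multiple of $F$. Hence $Z$ is transverse to $F'$.

As bigness is an open condition, there are transverse compact neighbourhoods $U_1$ of $Z$ and
$U_0\subset U$ of $[F']$ in $\Sigma$. The sets $K_i=U_i\cup\{A\}$ form a transverse pair. For
large $N$ we have $\eta_N^{\pm1}\cdot K_0\subset U_1$ by the definition of $Z$, and
$u^{\pm N}\cdot K_1\subset U_0$ by Lemma~\ref{l:parabolic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $c$ be given by Theorem~\ref{thm:cone} for this transverse pair. Fix $p$ such that, for all
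$N\ge p$, the elements $\eta_N^{\pm1}$ and $u^{\pm N}$ have the types above and have degree at
least $e^{2c}$. We apply the theorem to a sequence
$$
g_{2i-1}=\eta_{N_i}^{\epsilon_i},\qquad g_{2i}=u^p\qquad(i\ge1),
$$
where the integers $N_i\ge p$ and the signs $\epsilon_i=\pm1$ are to be chosen. Put
$T_i=a_{2i}+b_{2i}$ and $Y_i=3b_{2i}$. By~\eqref{e:additive} and Proposition~\ref{p:extreme},
$$
T_i-T_{i-1}=6\log N_i+O(1),\qquad
Y_i-Y_{i-1}=\begin{cases}12\log N_i+O(1)&\text{if }\epsilon_i=1,\\
6\log N_i+O(1)&\text{if }\epsilon_i=-1,\end{cases}
$$
with constants independent of all the choices.

Let $\Phi(T)=\log f(e^T)$ and $\Delta_i=Y_i-\Phi(T_i)$. The number $\Delta_{i-1}$ depends only
on $g_1,\dots,g_{2i-2}$. We take $\epsilon_i=1$ if $\Delta_{i-1}\le0$, and $\epsilon_i=-1$
otherwise. The slopes of $\Phi$ lie in $[1+\varepsilon,2-\varepsilon]$, so there is a constant
$C$, again independent of the choices, such that
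$$
6\varepsilon\log N_i-C\le\epsilon_i(\Delta_i-\Delta_{i-1})\le6\log N_i+C .
$$
\begin{description}
\item[The case $\varepsilon>0$] Take all the $N_i$ equal to an integer $N\ge p$ with
$6\varepsilon\log N\ge C$. Then $|\Delta_i|\le\max(|\Delta_{i-1}|,6\log N+C)$, so $\Delta_i$ is
bounded.
\item[The case $\varepsilon=0$] Take $N_i=p+i$. Then
$|\Delta_i|\le\max(|\Delta_{i-1}|,6\log N_i)+C$, so $\Delta_i=O(i)$, whereas $T_i/i\to\infty$.
\end{description}
Theorem~\ref{thm:cone} gives a class $D$ with
$\log v_D(e^{T_i})=Y_i+O(1)=\Phi(T_i)+\Delta_i+O(1)$. The functions $\log v_D(e^T)$ and
$\Phi(T)$ are non-decreasing, and both increase by $O(\log N_i)$ on $[T_{i-1},T_i]$. Their
difference is thus bounded in the first case and is $o(T)$ in the second. We conclude with
Proposition~\ref{p:comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1<\kappa<2$, apply Theorem~\ref{thm:growth} to $f(m)=m^\kappa$. For $\kappa=1$ and
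$\kappa=2$, take the pull-back of an ample divisor on $\PP^1$ and on $S$ respectively.
\end{proof}

\section{Joint values}\label{s:joint}

Theorem~\ref{thm:growth} and Corollary~\ref{c:product} realize the pairs $(\alpha,\beta)$ lying
between two consecutive integers. To get the remaining pairs in Theorem~\ref{thm:triangle}, we
need two parabolic elements whose centres have the smallest and the largest possible numerical
dimension.

\begin{Proposition}\label{p:two-cusps}
For every $d\ge3$ there is a minimal Calabi--Yau variety $X_d$ of dimension $d$ with parabolic
elements $u_0,u_1$ whose centres $F_0,F_1$ are nef and transverse, with $\nu(F_0)=d-1$ and
$\nu(F_1)=1$.
\end{Proposition}

\begin{proof}
\emph{The variety.} Let $p_1,\dots,p_4$ be general forms of degree $d-1$ in $y\in\PP^{d-2}$,
and put
$$
\psi_y(z)=z\,\frac{p_1(y)z+p_2(y)}{p_3(y)z+p_4(y)} .
$$
On $(\PP^1)^3\times\PP^{d-2}$, the divisors of zeros and of poles of
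$\varphi(x_1)\varphi(x_2)\psi_y(z)$ have multidegree $(2,2,2,d-1)$, so they are anticanonical.
By Bertini's theorem their sum has simple normal crossings. Let $W$ be the member
$$
\varphi(x_1)\varphi(x_2)\psi_y(z)=1
$$
of the pencil they span. It is a general member, since $(p_1,p_2)$ can be rescaled, so it is
smooth outside the base locus. Near a base point it has an equation
$\zeta_1\cdots\zeta_k=\zeta_{k+1}\cdots\zeta_{k+l}$ in suitable analytic coordinates. Up to a
smooth factor, this is the toric singularity given by the cone over a product of two standard
simplices. It is terminal, because this polytope has no lattice points other than its vertices.
Being an ample divisor, $W$ is connected. Thus $W$ is a terminal variety, and $K_W\sim0$ by
adjunction.

The map $t=\varphi(x_1)\varphi(x_2)=1/\psi_y(z)$ from $W$ to $\PP^1$ is regular except where
both expressions are indeterminate. This locus has dimension at most $d-3$, so the normalized
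graph of $t$ is a small modification of $W$. Let $X_d$ be a small projective
$\QQ$-factorialization of it~\cite[Corollary~1.4.3]{BCHM}. Small modifications preserve
terminality and the triviality of the canonical class. So $X_d$ is a minimal Calabi--Yau
variety, $X_d\to W$ is small, and $t$ is a morphism on $X_d$.

\emph{The element $u_1$.} The generic fibre of the projection
$(z,y)\colon X_d\to\PP^1\times\PP^{d-2}$ is the generic fibre of $S$, extended through
$t=1/\psi_y(z)$. By Proposition~\ref{p:translation} and~\eqref{e:sigma}, the translation by
$\sigma$ gives a parabolic element $u_1$ whose centre $F_1$ is a positive multiple of
$t^*\cO_{\PP^1}(1)$.

\emph{The element $u_0$.} Consider $\pi=(x_1,y)\colon X_d\to B=\PP^1\times\PP^{d-2}$. Its
generic fibre $E'$ is the curve $\varphi(x_2)\psi_y(z)=1/\varphi(x_1)$. Over a general line
$\PP^1\times\{y\}$, this family of curves is the base change of $S_{\psi_y}$ by
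$1/\varphi(x_1)$. The zeros and poles of $\psi_y$ are rational in $y$, so the eight exceptional
sections define points of $E'(\CC(B))$. We take one as the origin. By Lemma~\ref{l:surface},
another one, say $\sigma'$, has infinite order.

The critical values of $\psi_y$ are the roots in $s$ of $(p_2-sp_3)^2+4sp_1p_4$. Their product
$p_2^2/p_3^2$ is not constant. By Lemma~\ref{l:surface}, the $j$-invariant of $S_{\psi_y}$ has
poles that move with $y$. So $j(E')$ depends on both $x_1$ and $y$. Let $(k_r,l_r)$ be the
bidegree of the polar divisor of $\xi(r\sigma')$ on $B$. Then $k_r$ and $l_r$ are the Weil
heights of $\xi(r\sigma')$ in $\CC(B)$, seen as a function field over $\CC(\PP^{d-2})$ and over
$\CC(x_1)$ respectively. By the fact recalled after Lemma~\ref{l:height}, the class
$r^{-2}(k_r,l_r)$ converges to an ample class of $B$.

A fibre of $W\to B$ is a curve unless both terms of the equation of $W$ vanish identically on
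$\PP^1\times\PP^1$. This requires $\varphi(x_1)=0$ or $p_1=p_2=0$, and also
$\varphi(x_1)=\infty$ or $p_3=p_4=0$. It thus happens in codimension at least three in $B$.
Since $X_d\to W$ is small, $\pi$ maps no divisor into a subset of codimension two. Hence the
polar divisor of $\xi(r\sigma')$ on $X_d$ is the pull-back of its polar divisor on $B$, and
$F_0=\hh(\sigma')$ is the pull-back of an ample class. Proposition~\ref{p:translation} gives a
parabolic element $u_0$ with centre $F_0$, and $\nu(F_0)=\dim B=d-1$.

Finally, $t$ is not constant on a general fibre of $\pi$, so $F_0+F_1$ is big by
Lemma~\ref{l:big}.
\end{proof}

\begin{Corollary}\label{c:straddle}
If $1\le\alpha\le d/2\le\beta\le d-1$, there is a pseudoeffective class $D$ on $X_d$ with
$\klo(D)=\alpha$ and $\kup(D)=\beta$.
\end{Corollary}

\begin{proof}
Choose transverse compact neighbourhoods $U_i$ of $[F_i]$ in $\Sigma$ and put
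$K_i=U_i\cup\{A\}$. By Lemma~\ref{l:parabolic}, Theorem~\ref{thm:cone} applies to
$g_j=u_j^{N_j}$ whenever all the $N_j$ are even and large enough. Here the index of $u_j$ is
read modulo $2$. Let $D$ be the resulting class and put $T_j=a_j+b_j$. By~\eqref{e:additive},
$$
T_j-T_{j-1}=4\log N_j+O(1),\qquad b_j=\tfrac12T_j+O(j).
$$
The two ranges in Proposition~\ref{p:profile} cover $[T_{j-1},T_j]$, up to an interval of
bounded length on which we use the monotonicity of $v_D$. For $T\in[T_{j-1},T_j]$ we obtain
$$
\log v_D(e^T)=\tfrac d2\,T+(-1)^j\big(\tfrac d2-1\big)\min(T-T_{j-1},\,T_j-T)+O(j).
$$
For $j\ge2$, the quotient $\min(T-T_{j-1},T_j-T)/T$ is largest at the midpoint of this
interval, where it equals $\theta_j=(T_j-T_{j-1})/(T_j+T_{j-1})$. If $N_j\to\infty$, then
$j=o(T_{j-1})$, and so
$$
\klo(D)=\tfrac d2-\big(\tfrac d2-1\big)\limsup_{j\text{ odd}}\theta_j,\qquad
\kup(D)=\tfrac d2+\big(\tfrac d2-1\big)\limsup_{j\text{ even}}\theta_j .
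$$
Along each parity we can make $\theta_j$ converge to any $\theta\in[0,1]$. Indeed $T_{j-1}$ is
known when $N_j$ is chosen, and it tends to infinity. It suffices to take
$4\log N_j=\frac{2\theta}{1-\theta}T_{j-1}+\sqrt{T_{j-1}}+O(1)$ if $\theta<1$, and
$4\log N_j=T_{j-1}^2+O(1)$ if $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
No other pair occurs, by Corollary~\ref{c:gaps}. The zero divisor and an ample divisor give
$(0,0)$ and $(n,n)$. Let $1\le\alpha\le\beta\le n-1$, and put
$$
i=\floor{\alpha}-1,\qquad d=\lceil\beta\rceil+1-i,\qquad \alpha'=\alpha-i,\qquad\beta'=\beta-i .
$$
Then $d\ge2$, $0\le i\le n-d$, $1\le\alpha'<2$ and $d-2<\beta'\le d-1$. By
Corollary~\ref{c:product}, it is enough to realize $(\alpha',\beta')$ in dimension $d$.
\begin{itemize}
\item If $d=2$, then $\alpha'=\beta'=1$, and we take a fibre of $\PP^1\times\PP^1\to\PP^1$.
\item If $d=3$, we apply Theorem~\ref{thm:growth} with $\varepsilon=0$. We choose $f$ such that
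$\log f(e^T)$ is continuous and piecewise linear, with slope alternately $\alpha'$ and $\beta'$
on the intervals $[k!,(k+1)!]$ and slope $1$ on $[0,1]$.
\item If $d\ge4$, then $\alpha'<2\le d/2\le d-2<\beta'$, and Corollary~\ref{c:straddle} applies.
\end{itemize}
When $\alpha=\beta=\kappa$ we have $d\le3$. Using Theorem~\ref{thm:main} in the second case, we
then get $h^0(\floor{mD}+A)\asymp m^\kappa$.
\end{proof}

\appendix

\section{Comparison of sections and volumes}\label{s:appendix}

The upper bound in Proposition~\ref{p:comparison} is essentially due to
Choi--Park~\cite[Section~3]{CP}. The lower bound was obtained in~\cite{Les,FLT} for the
varieties studied there. We derive it in general from the proof of Fujita's approximation
theorem by Demailly--Ein--Lazarsfeld~\cite{DEL}.

Let $X$ be smooth and projective of dimension $n$. Fix a very ample divisor $B$ such that
$H=K_X+(n+1)B$ is very ample.

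\begin{Lemma}\label{l:fujita}
For every big divisor $L$ on $X$, we have $h^0(L+H)>0$ and
$$
h^0\big(K_X+(n+1)(L+H)\big)\ge2^{-n}\vol(L).
$$
\end{Lemma}

\begin{proof}
Let $\cJ=\cJ(\|L\|)$ be the asymptotic multiplier ideal. The sheaf $\cO_X(L+H)\otimes\cJ$ is
globally generated, and every section of $kL$ vanishes along $\cJ(\|kL\|)\subset\cJ^k$;
see~\cite[Section~11.2]{Laz}. In particular $h^0(L+H)>0$. Let $\mu\colon X'\to X$ be a log
resolution of $\cJ$, with $\cJ\cO_{X'}=\cO_{X'}(-Z)$. Then $M=\mu^*(L+H)-Z$ is base point free
and $h^0(kM)\ge h^0(kL)$ for all $k\ge1$. Hence $M^n\ge\vol(L)>0$.

Consider the polynomial $q(k)=\chi(K_{X'}+kM)$. For $1\le k\le n+1$, the Kawamata--Viehweg
vanishing theorem and push-forward to $X$ give
$$
0\le q(k)=h^0(K_{X'}+kM)\le h^0\big(K_X+k(L+H)\big)\le h^0\big(K_X+(n+1)(L+H)\big).
$$
We conclude with the identity $M^n=\sum_{k=0}^n(-1)^{n-k}\binom nk q(k+1)$.
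\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comparison}]
The classes of the fractional parts of the real multiples of $D$ form a bounded set. So there is
a divisor $A_1$ such that
$$
L_m=\floor{mD/(n+1)}+A_1\ \ge\ mD/(n+1)+B
$$
in $V$ for all $m\ge1$. The classes of the divisors $R_m=\floor{mD}-K_X-(n+1)(L_m+H)$ also form
a bounded set. Choose an ample divisor $A_0$ such that $R_m+A_0-H$ and $\floor{mD}+A_0-B-H$ are
big for all $m$. If $A-A_0$ is ample, the first assertion of Lemma~\ref{l:fujita} shows that
$R_m+A$ and $\floor{mD}+A-B$ have non-zero sections.

Since $R_m+A$ has a section, the second assertion gives
$$
h^0(\floor{mD}+A)\ge2^{-n}\vol(L_m)\ge2^{-n}\vol\big(mD/(n+1)+B\big)\asymp v_D(m).
$$
Since $\floor{mD}+A-B$ has a section, the linear system $|\floor{mD}+A|$ maps $X$ birationally
onto a non-degenerate subvariety of $\PP^{r-1}$, where $r=h^0(\floor{mD}+A)$. The degree of this
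subvariety is at least $r-n$ and at most $\vol(\floor{mD}+A)$. Therefore
$r\le\vol(mD+A)+n\asymp v_D(m)$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ben97]{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires},
Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of
minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010),
405--468.

\bibitem[CP21]{CP} S.~R.~Choi and J.~Park, \emph{Comparing numerical Iitaka dimensions again},
arXiv:2111.00934.

\bibitem[CHLP23]{CHLP} S.~Crovisier, P.~Hubert, E.~Lanneau and A.~Pardo, \emph{Diffusion rate in
non-generic directions in the wind-tree model}, arXiv:2308.15121.

\bibitem[DEL00]{DEL} J.-P.~Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of
multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

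\bibitem[FLT23]{FLT} S.~Filip, J.~Lesieutre and V.~Tosatti, \emph{The volume of a divisor and
cusp excursions of geodesics in hyperbolic manifolds}, arXiv:2312.01012.

\bibitem[HS21]{HS} M.~Hoff and I.~Stenger, \emph{On the numerical dimension of Calabi--Yau
3-folds of Picard number 2}, arXiv:2111.13521.

\bibitem[HSY22]{HSY} M.~Hoff, I.~Stenger and J.~I.~Y\'a\~nez, \emph{Movable cones of complete
intersections of multidegree one on products of projective spaces}, arXiv:2207.11150.

\bibitem[HV05]{HV} K.~Hulek and H.~Verrill, \emph{On modularity of rigid and nonrigid
Calabi--Yau varieties associated to the root lattice $A_4$}, Nagoya Math. J. \textbf{179}
(2005), 103--146.

\bibitem[JW22]{JW} C.~Jiang and L.~Wang, \emph{On numerical dimensions of Calabi--Yau
varieties}, arXiv:2208.00654.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

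\bibitem[Lan83]{Lan} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer,
2004.

\bibitem[Les22]{Les} J.~Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide},
J. Algebraic Geom. \textbf{31} (2022), 113--126.

\bibitem[Nak04]{Nak} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs
\textbf{14}, Mathematical Society of Japan, 2004.

\bibitem[Sch88]{Sch} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with
section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Shi90]{Shi} T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St.
Pauli \textbf{39} (1990), 211--240.

\bibitem[Yan21]{Yan} J.~I.~Y\'a\~nez, \emph{Birational automorphism groups and the movable cone
theorem for Calabi--Yau complete intersections of products of projective spaces},
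arXiv:2103.11638.

\end{thebibliography}

\end{document}
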